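\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{Steinberg's conjugacy conjecture in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

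\begin{abstract}
Steinberg conjectured that the conjugacy class of an element of a semisimple algebraic group is determined by its Jordan normal forms in the irreducible representations. Korhonen found a counterexample in $\Sp_{10}$ in characteristic $2$. We prove the conjecture for all simply connected groups in every other characteristic, and for all semisimple groups when the characteristic exceeds the Coxeter number. We also show that in every positive characteristic, including $2$, a connected reductive group has a single rational representation which separates all of its conjugacy classes. This proves a second conjecture left open in Korhonen's paper.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p\ge 0$ and a semisimple algebraic group $G$ over $K$. Conjugate elements of $G$ have the same Jordan normal form in every representation. In his address to the Moscow Congress of 1966, Steinberg conjectured a strong converse \cite[Problem (4)]{StICM}.

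\begin{conjecture}[Steinberg]\label{conj}
If $a,a'\in G$ have the same Jordan normal form in every irreducible rational representation of $G$, then they are conjugate in $G$.
\end{conjecture}

Steinberg settled the case of semisimple elements \cite[6.6]{St65} and the case $p=0$ \cite[Theorem 3]{St78}. Korhonen \cite{Kor} disproved the conjecture for $\Sp_{10}$ with $p=2$. Extending computations of Lawther \cite{Law}, he also verified it for unipotent elements of exceptional groups with $p$ odd. He records two questions as open: whether the conjecture holds in good characteristic, and whether it becomes true when all rational representations are allowed \cite[Conjecture 1.3]{Kor}. We know of no later work on either question.

Our main result includes the bad primes $3$ and $5$.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds if $G$ is simply connected and $p\neq 2$.
\end{theorem}

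Combined with Korhonen's example, this shows that \emph{the conjecture holds for all simply connected groups in characteristic $p$ if and only if $p\ne2$}. The next result answers the second question in full. In particular, Korhonen's two classes are separated by a reducible representation.

\begin{theorem}\label{thm:rational}
Let $G$ be connected reductive and $p>0$. There is a rational representation $f:G\to\GL(V)$ such that $a,a'\in G$ are conjugate in $G$ if and only if
\[
\dim\ker(f(a)-\alpha)=\dim\ker(f(a')-\alpha)\quad\text{for all }\alpha\in K.
\]
\end{theorem}

For the other isogeny types we prove the following.

\begin{theorem}\label{thm:isogeny}
Conjecture \ref{conj} holds if $p$ is larger than the Coxeter number of each simple factor of $G$.
\end{theorem}

We do not settle the conjecture for groups that are not simply connected when $p$ is odd and at most the Coxeter number; Remark \ref{rem:pgl} explains the obstacle. Nor do we determine all the counterexamples for $p=2$.

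The proof of Theorem \ref{thm:rational} adapts relative traces and the Brauer homomorphism from finite groups; compare the use of norms and Frobenius twists in \cite{TV}. For Theorem \ref{thm:main} we attach to a unipotent element some semisimple elements of the corresponding complex group, one for each character of the Green ring of a cyclic $p$-group. They take over the role played by $\mathfrak{sl}_2$-triples in characteristic $0$. Spin groups require a parity theorem for exterior powers (Theorem \ref{thm:parity}). Exceptional groups are reduced to centralizers of involutions. For their unipotent elements we rely on the computations in \cite{Law,Kor}.

\section{Notation}

From now on $p>0$. Modules are rational and, apart from coordinate rings, finite-dimensional. As in \cite{Kor}, two elements \emph{act similarly} on a module if they have the same Jordan normal form on it. We write $J_n$ for a unipotent Jordan block of size $n$, and $M|_u$ for $M$ viewed as a $K[u]$-module. If a semisimple element $s$ is given, $M_\alpha$ is its $\alpha$-eigenspace.

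Let $T$ be a maximal torus of $G$, with root system $\Phi$ and Weyl group $W$. The fundamental weights $\varpi_i$ are numbered as in Bourbaki. We write $L(\lambda)$, $V(\lambda)$ and $T(\lambda)$ for the irreducible, Weyl and indecomposable tilting modules of highest weight $\lambda$. The character of $V(\lambda)$ is $\chi(\lambda)$, and $\chi_i=\chi(\varpi_i)$.

Tilting modules are closed under tensor products and direct summands, and taking characters identifies their split Grothendieck ring with $\Z[X(T)]^W$ \cite[II.E]{Jan}. If $s\in G$ is semisimple of finite order, then \emph{tilting $G$-modules restrict to tilting $Z_G(s)^\circ$-modules}. This follows from a theorem of Fargues and Scholze \cite[Theorem VIII.0.3]{FS}: good filtrations are preserved by restriction to the connected fixed point group of a finite solvable $p'$-group of automorphisms.

\begin{lemma}\label{lem:reduction}
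It suffices to prove Conjecture \ref{conj} for pairs with Jordan decompositions $a=su$ and $a'=su'$, where $s\in T$ has finite order.
\end{lemma}

\begin{proof}
By the semisimple case we may assume that $a$ and $a'$ have the same semisimple part $s\in T$. Let $S$ be the closure of $\langle s\rangle$. The centralizer of an element of $T$ is determined by the roots trivial on it and by its stabilizer in $W$. Torsion points are dense in $sS^\circ$, so one of them, $s_0$, has $Z_G(s_0)=Z_G(s)$. Eigenspaces of $s_0$ are sums of eigenspaces of $s$, so we may replace $s$ by $s_0$.
\end{proof}

\section{Rational representations}

Let $C\ne1$ be a cyclic $p$-group and $D$ its subgroup of index $p$. For a $C$-module $M$, let $\Tr:M^D\to M^C$ be the relative trace.

\begin{lemma}\label{lem:trace}
Let $C$ act on an affine variety $Y$. A function $h\in K[Y]^C$ vanishes on $Y^C$ if and only if some power of $h$ lies in the ideal $\Tr(K[Y]^D)$ of $K[Y]^C$.
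\end{lemma}

\begin{proof}
Traces vanish at fixed points. If $y$ is not fixed, its orbit is a union of $p$ distinct $D$-orbits. A $D$-invariant function equal to $1$ on one of these and $0$ on the others has trace $1$ at $y$. Now apply the Nullstellensatz on $Y/C$.
\end{proof}

\begin{lemma}\label{lem:ss}
Let $N$ be a linear algebraic group, not necessarily connected. Semisimple elements $s,s'\in N$ with the same characteristic polynomial on each irreducible $N$-module are conjugate in $N$.
\end{lemma}

\begin{proof}
Semisimple elements in one coset of the unipotent radical are conjugate \cite[9.3]{Bor}, so we may assume that $N^\circ$ is reductive. Semisimple classes are closed \cite[9.2]{Bor}, and hence are separated by regular class functions. Such a function comes from a linear form, vanishing on commutators, on the image $A$ of $KN$ in some representation. The spectral idempotents of $s$ and $s'$ in $A$ have equal ranks on all simple $A$-modules. So $s$ and $s'$ are conjugate under $A^\times$, and the form takes the same value on both.
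\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Say that $a=su$ and $a'=s'u'$ \emph{agree} on a $G$-module $M$ if their eigenspaces on $M$ have the same dimensions. Equivalently, $s$ on $M^u$ and $s'$ on $M^{u'}$ have the same characteristic polynomial. It is enough to find finitely many modules $M_i$ such that agreement on all of them implies conjugacy. Indeed, we can then take $V=\bigoplus_i M_i^{\oplus d^i}$ with $d>\max\dim M_i$.

A connected reductive group has finitely many unipotent classes, and each unipotent element $u$ is conjugate to every generator of $\langle u\rangle$; see \cite{LS}, in particular Corollary 3.

\emph{Step 1: unipotent parts.} Let $u,u'$ be non-conjugate unipotent elements, with the order of $u$ at least that of $u'$. Then $C=\langle u\rangle$ has no fixed point on the affine variety $Y=G/\langle u'\rangle$. By Lemma \ref{lem:trace} we have $1=\Tr(b)$ in $K[Y]$. Let $X$ be the $G$-module generated by $b$. Every $u$-fixed linear form on $X$ kills $1$, whereas evaluation at the base point is a $u'$-fixed form which does not. Thus
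\[
\dim (X^*)^v-\dim((X/K)^*)^v
\]
is $0$ for $v=u$ and $1$ for $v=u'$. So agreement on finitely many modules forces the unipotent parts to be conjugate.

We may now fix $u=u'$. Put $C=\langle u\rangle$ and $N=N_G(C)$. Call an $N$-module $U$ \emph{controlled} if there are finitely many $G$-modules such that, whenever $su$ and $s'u$ agree on them, $s$ and $s'$ have the same characteristic polynomial on $U$. If two terms of a short exact sequence are controlled, so is the third. A module is controlled if and only if its Frobenius twist is. For a $G$-map $\phi:M\to M'$, the module $\phi(M^C)\cong M^C/(\ker\phi)^C$ is controlled.

We claim that every irreducible $N$-module is controlled. This is clear for $u=1$, so suppose $u\ne1$ in Steps 2--4.

\emph{Step 2: for each $G$-module $E$ there is a $G$-map $\pi:P\to E$ with $\pi(P^C)=\Tr(E^D)$.} By taking direct sums, it suffices to arrange that $\Tr(y)\in\pi(P^C)\subseteq\Tr(E^D)$ for one given $y\in E^D$. Define $\phi:E^*\to K[G/D]$ by $\phi(e)(g)=e(gy)$. Since $C$ has no fixed point on $G/D$, we have $1=\Tr(b)$ for some $b\in K[G/D]^D$. Let $P^*$ be a finite-dimensional $G$-submodule containing $\phi(E^*)$ and $b\phi(E^*)$, and let $\pi$ be the transpose of $\phi$.

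Evaluation at the base point lies in $P^D$ and maps to $y$, so $\Tr(y)\in\pi(P^C)$. Given $\ell\in P^C$, define $y'\in E^D$ by $e(y')=\ell(b\phi(e))$. Then $e(\Tr y')=\ell(\Tr(b)\phi(e))=e(\pi\ell)$, so $\pi\ell=\Tr y'$.

\emph{Step 3: restriction to the fixed locus.} Let $I=K[G/C]$, and let $\res:I\to K[N/C]$ be restriction to $(G/C)^C=N/C$. We show that $\res\phi(X^C)$ is controlled for every $G$-module $X$ and every $G$-map $\phi:X\to I^m$.

Replace $X$ by a high Frobenius twist, and compose $\phi$ with the corresponding power map. By Lemma \ref{lem:trace}, the kernel of $\res$ on $\phi(X^C)$ then consists of traces. It therefore equals $\phi(X^C)\cap\Tr(E^D)$ for some finite-dimensional $G$-submodule $E$ of $I^m$ containing $\phi(X)$. With $\pi$ as in Step 2,
\[
\res\phi(X^C)\cong\bigl(\phi(X^C)+\pi(P^C)\bigr)/\pi(P^C).
\]
The numerator is the image of $(X\oplus P)^C$, so this module is controlled.

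\emph{Step 4: irreducible modules.} An irreducible $N$-module $U$ is trivial on the normal $p$-subgroup $C$, so it embeds in $K[N/C]$. If $\tilde h\in I$ extends $h\in U$, then $\prod_{c\in C}c\tilde h\in I^C$ restricts to $h^{|C|}$. Hence a Frobenius twist of $U$ lies in $Y=\res(X^C)$ for some finite-dimensional $G$-submodule $X\subset I$.

Let $Y_0$ be any $N$-submodule of $Y$. Choose $\theta_1,\dots,\theta_m\in KN$ which, as linear forms on $Y$, have common kernel $Y_0$. Right translation by the $\theta_i$ defines a $G$-map $\theta:I\to I^m$ commuting with $\res$, and the induced map on $Y$ has kernel $Y_0$. By Step 3, $Y/Y_0\cong\res\theta(X^C)$ is controlled, as is $Y$. Thus $Y_0$ is controlled, and the claim follows.

\emph{Step 5: conclusion.} Equality of characteristic polynomials on $U$ is a closed condition on $N\times N$. So equality on finitely many suitable irreducible modules implies equality on all of them. By the claim and Lemma \ref{lem:ss}, agreement on finitely many $G$-modules forces $s$ and $s'$ to be $N$-conjugate. Then $s'u$ is conjugate to $su^j$ with $p\nmid j$. Finally $u^j$ is conjugate to $u$ in the reductive group $Z_G(s)^\circ$.
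\end{proof}

\section{On Jordan blocks}

For the rest of the paper $p$ is odd. Let $R$ be the Green ring of a cyclic group $\langle u\rangle$ of order $p^k$, where $k$ is large enough for all the unipotent elements under consideration. It has basis $J_1,\dots,J_{p^k}$. Following \cite{BP}, a ring homomorphism $\sigma:R\to\C$ is called a \emph{species}. Fix a prime $\mathfrak p$ above $p$ in the ring of algebraic integers. We call $\sigma$ \emph{principal} if $\sigma(M)\equiv\dim M\pmod{\mathfrak p}$ for all $M$.

We use the following facts from \cite{Gre,AF}. The algebra $R\otimes\C$ is semisimple, so species separate the elements of $R$. The ring $R$ is generated by the elements $y_j=J_{q+1}-J_{q-1}$, where $q=p^j$ and $0\le j<k$. They satisfy
\begin{equation}\label{eq:rule}
y_jJ_n=J_{n+q}+J_{n-q}\qquad(0\le n\le pq),
\end{equation}
where $J_{-m}$ is read as $-J_m$, and $J_{pq+m}$ as $2J_{pq}-J_{pq-m}$.

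Let $\psi$ be the ring endomorphism of $R$ given by $\psi(M)=S^2M-\wedge^2M$.

\begin{lemma}\label{lem:psi}
For each species $\sigma$, the species $\sigma\psi$ is principal, and $\sigma(J_2)\ne0$.
\end{lemma}

\begin{proof}
Put $r=p^{j+1}$ and $\mu=J_r-J_{r-1}$. The two reflection rules extend \eqref{eq:rule} to all $n\in\Z$. Applying it $p$ times to $J_1$ gives $y_j^p\equiv2\mu\pmod{pR}$. Now $J_rJ_n=nJ_r$ for $n\le r$, and $J_{r-1}^2=J_1+(r-2)J_r$. Hence $\mu^2=1$. Comparing dimensions also gives $\psi(J_r)=J_r$ and $\psi(J_{r-1})=J_r-J_1$, so $\psi(\mu)=1$. Therefore $\sigma(y_j)\equiv\pm2$ and $\sigma\psi(y_j)\equiv2=\dim y_j$ modulo $\mathfrak p$. Finally, $y_0=J_2$.
\end{proof}

We next construct two particular species. Let $\V$ be the Verlinde category, that is, the semisimplification of the category of modules for a group of order $p$ \cite[\S3.2]{Ost}. The quotient functor $M\mapsto\overline M$ is additive and symmetric monoidal. The simple objects are $L_a=\overline{J_a}$ for $1\le a<p$, and we put $L_a=0$ for other $a$. We have
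\begin{equation}\label{eq:fusion}
L_a\otimes L_c=\bigoplus_{i=1}^{\min(a,c,p-a,p-c)}L_{|a-c|+2i-1}.
\end{equation}
In particular $\Pi=L_{p-1}$ satisfies $\Pi\otimes L_a=L_{p-a}$.

Let $\V_k$ be the category of objects of $\V$ with an automorphism $u$ such that $u^{p^k}=1$. Its indecomposable objects are the $L_a\boxtimes J_n$, and we identify $J_n$ with $L_1\boxtimes J_n$. Semisimplifying and then multiplying gives an additive symmetric monoidal functor $F:\V_1\to\V$, with $F(L_a\boxtimes J_c)=L_a\otimes L_c$. For general $k$, put $q=p^{k-1}$, apply $F$ with respect to $z=u^q$, and let $u$ act by functoriality. This defines $F:\V_k\to\V_{k-1}$. Similar iterations occur in the theory of Frobenius functors \cite{CEO}.

Write $n=cq+b$ with $0\le b<q$. Then $z$ acts on $J_n$ with $b$ blocks $J_{c+1}$ and $q-b$ blocks $J_c$. Modulo the radical of $\operatorname{End}_z(J_n)$, the element $u$ acts on each multiplicity space as a single block. Therefore
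\begin{equation}\label{eq:theta}
\Theta(J_n)\cong\Theta(J_{c+1})\boxtimes J_b\ \oplus\ \Theta(J_c)\boxtimes J_{q-b}
\end{equation}
for every additive functor $\Theta$ from $K[z]$-modules to $\V$ which kills the non-isomorphisms between indecomposables. This applies to $\Theta=F(L_a\boxtimes-)$.

Composing $F^k$ with the characters $L_a\mapsto(\pm1)^{a-1}\sin(a\pi/p)/\sin(\pi/p)$ of the Grothendieck ring of $\V$ gives species $\sigma_+$ and $\sigma_-$. Since $F$ preserves dimensions modulo $p$, we have $\sigma_+(M)>0$ whenever $p\nmid\dim M$. The second character sends $L_a$ to $\zeta^{a-1}+\zeta^{a-3}+\dots+\zeta^{1-a}$, where $\zeta=-e^{i\pi/p}$ has order $p$. Hence $\sigma_-$ is principal.

The next lemma is needed for $E_7$ and $E_8$. A $K[u]$-module is \emph{orthogonal} if its even block sizes have even multiplicities.

\begin{lemma}\label{lem:16}
If $V,V'$ are orthogonal $K[u]$-modules of dimension $16$ and $V\otimes V\cong V'\otimes V'$, then $V\cong V'$.
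\end{lemma}

\begin{proof}
Each species satisfies $\sigma(V)=\pm\sigma(V')$. If $\sigma$ is principal or $\sigma=\sigma_+$, it follows that $\sigma(V)=\sigma(V')\ne0$.

Let $p\ge5$. We may take $k=2$. Let $R_1$ be the span of $J_1,\dots,J_p$. By \eqref{eq:rule}, $R$ is spanned over $R_1$ by $1,y_1,\dots,y_1^{p-1}$. As $R$ has $p^2$ species, each species $\rho$ of $R_1$ has $p$ extensions, with distinct values on $y_1$. All blocks of $V$ and $V'$ have size at most $15\le3p$, so $V$ and $V'$ are polynomials of degree at most $2$ in $y_1$. Applying $\rho$ to the coefficients gives two complex polynomials whose squares agree at $p>4$ points. They are therefore equal up to sign. Up to Galois conjugacy, $\rho$ is the restriction of $\dim$, $\sigma_+$ or $\sigma_-$, so the sign is $+$. Thus $V=V'$ in $R$.

Let $p=3$, and write $V-V'=\sum d_nJ_n$. By induction on the order of $u$, the restrictions to $u^3$ are isomorphic. There is at most one block of size $n>9$, and it gives $u^9$ exactly $n-9$ nontrivial blocks. So $d_n=0$ for $n>9$. The equalities for $\sigma_\pm$ give $F^kV\cong F^kV'$. By \eqref{eq:theta}, and by counting the blocks of $u^3$ of sizes $3$ and $2$,
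\begin{gather*}
d_1+2d_5+d_7=0,\qquad d_2+2d_4+d_8=0,\\
d_7+2d_8+3d_9=0,\qquad d_4+2d_5+3d_6+2d_7+d_8=0.
\end{gather*}
By \eqref{eq:rule}, sending $J_n$ to the residue of $n$ modulo $3$ in $\{0,\pm1\}$ is a principal species. With the first two equations it gives $d_4=d_5$. This number is even and $2J_4+2J_5$ has dimension $18$, so $d_4=d_5=0$.

If $d_8\ne0$, we may assume $V=2J_8$. Then $d_8=2$ and all other $d_n\le0$. The first equation gives $d_7=0$, contradicting the third. So $d_8=0$. Now $3\mid d_7$ and $|d_7|\le2$, so $d_7=0$. The equations and the dimension then force all $d_n$ to vanish.
\end{proof}

\section{Exterior powers}

For $X\in\V_k$, graded in odd positive degrees, let $E^n(X)$ be the image of the antisymmetrizer on $X^{\otimes n}$. Ungraded objects are placed in degree $1$. Then $E(X)=\bigoplus E^n(X)$ is the image of the canonical map from the tensor algebra to the shuffle algebra. So it is a graded Hopf algebra, with the sign rule, whose primitive part is $X$. Moreover $E(X\oplus Y)=E(X)\otimes E(Y)$.

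For a vector space $M$ and $a<p$ we have
\begin{equation}\label{eq:E}
E(L_a\boxtimes M)=\overline{\wedge(J_a\otimes M)},
\end{equation}
naturally in $M$. For $M=K$ this holds because the antisymmetrizer on $J_a^{\otimes n}$ is a multiple of an idempotent if $n<p$, and is zero otherwise. The general case follows by taking direct sums. In particular $E(L_a)$ has top degree $a$.

We need some standard facts about polynomial functors of degree $p$. Let $\nabla_i$ be the Schur functor of the hook $(i,1^{p-i})$, let $H_i$ be its simple socle, and put $H_0=0$ and $B_i=S^i\otimes\wedge^{p-i}$. There are exact sequences
\[
0\to H_i\to\nabla_i\to H_{i-1}\to0\quad(i\le p),\qquad
0\to\nabla_i\to B_i\to\nabla_{i+1}\to0\quad(i<p).
\]
Here $\nabla_p=S^p$, and $H_p$ is the Frobenius twist. For $i<p$ both $H_i$ and $B_i$ are self-dual, so $H_i$ is a quotient of $B_i$ as well as a subfunctor.

\begin{lemma}\label{lem:hook}
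Let $1\le c\le p$. Then $\overline{S^{p-c}J_c}=\Pi^{c-1}$. For $p-c<i<p$, the module $B_i(J_c)$ is free over the group of order $p$, and $\overline{H_i(J_c)}=\Pi^{p-i}\otimes L_{c+i-p}$.
\end{lemma}

\begin{proof}
By \cite{AF}, $S^iJ_c$ is free for $p-c<i<p$, and $S^pJ_c$ is the sum of $J_1$ and a free module. So the stated $B_i(J_c)$ are free, and $\nabla_i(J_c)\cong\Omega^{p-i}J_1$ in the stable category for $p-c<i\le p$. Recall that $\Omega J_n=J_{p-n}$. Taking $i=p-c+1$ gives the first assertion.

Let $N_i$ be the module without free summands representing $\Omega^{i-p}H_i(J_c)$. For $p-c<i\le p$, the first exact sequence shows that $N_{i-1}$ is the fibre, in the stable category, of a map $N_i\to J_1$. So $N_{i-1}$ is either a submodule of codimension $1$ in $N_i$, or is $N_i\oplus J_{p-1}$. Also $N_{p-c}=0$. If $c<p$, then $N_p=J_c$, and we reach $0$ in $c$ steps. If $c=p$, then $N_p=0$ and $N_{p-1}=J_{p-1}$, and we reach $0$ in $p-1$ further steps. In both cases the dimension must drop at each of these steps, so $N_i=J_{c+i-p}$ for $p-c<i<p$.
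\end{proof}

\begin{lemma}\label{lem:hopf}
Let $X=L_a\boxtimes J_c\in\V_1$. The primitive part $P$ of $\HH=F(E(X))$ consists of $L_a\otimes L_c$ in degree $1$ and $L_{a+c-p}$ in degree $p$. Multiplication induces an isomorphism $E(P)\cong\HH$.
\end{lemma}

\begin{proof}
Suppose that $a+c>p$. We first find the summand in degree $p$. The $\GL_a$-module $\wedge^p(K^a\otimes M)$ is tilting. The multiplicity space of $T(\lambda)$ in it, modulo radical morphisms, is the simple $\GL(M)$-module labelled by the transpose of $\lambda$ \cite[\S3]{Don}, \cite{MP}. Since $a<p$, restriction to a regular unipotent element induces a functor from the semisimplified category of tilting modules to $\V$ \cite[\S4.3]{Ost}. Take $\lambda=(p-a+1,1^{a-1})$, so that $T(\lambda)=S^{p-a}K^a\otimes\det$. By \eqref{eq:E} and Lemma \ref{lem:hook}, the functor $M\mapsto E^p(L_a\boxtimes M)$ has a direct summand $\Pi^{a-1}\boxtimes H_a(M)$. It gives a summand
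\[
Y=\Pi^{a-1}\otimes\Pi^{p-a}\otimes L_{a+c-p}=L_{a+c-p}
\]
of $\HH^p$.

For $0<j<p$, the components of the functor $M\mapsto (E^j\otimes E^{p-j})(L_a\boxtimes M)$ are summands of sums of copies of $M^{\otimes p}$. They are therefore both projective and injective as polynomial functors. So every map between one of them and $H_a$, in either direction, factors through $B_a$. As $B_a(J_c)$ is free, $F$ kills these maps. Thus $Y$ is primitive, and the projection to $Y$ kills products of elements of positive degree. If $a+c\le p$, put $Y=0$.

Let $P'=\HH^1\oplus Y$. The inclusion of $P'$ and the projection onto $P'$ extend to Hopf algebra maps
\[
\text{(tensor algebra of $P'$)}\xrightarrow{\ \mu\ }\HH\xrightarrow{\ \nu\ }\text{(shuffle algebra of $P'$)},
\]
whose composite is the antisymmetrizer. By \eqref{eq:fusion}, its image $E(P')$ has top degree $ac$; for $a+c>p$ this is the identity $(p-a)(p-c)+p(a+c-p)=ac$.

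On the other hand, $\HH$ is the image of $\wedge(J_a\otimes J_c)$ under a monoidal functor. So its top component $\HH^{ac}$ is the unit object, and both product and coproduct put $\HH^j$ and $\HH^{ac-j}$ in duality. The ideal $\ker\nu$ does not contain $\HH^{ac}$, so it is zero. The subcoalgebra $\operatorname{im}\mu$ contains $\HH^{ac}$, so it is all of $\HH$. Hence $\HH\cong E(P')$ and $P=P'$.
\end{proof}

\begin{theorem}\label{thm:parity}
Suppose that all Jordan blocks of the $K[u]$-module $U$ have even size. Then $(-1)^i\sigma_-(\wedge^iU)\ge0$ for all $i$. In particular $\sigma_-(\wedge^{\rm even}U)\ne\sigma_-(\wedge^{\rm odd}U)$.
\end{theorem}

\begin{proof}
Call $X\in\V_k$ \emph{admissible} if it is a sum of objects $L_a\boxtimes J_n$ with $a+n$ odd, placed in odd degrees. We claim that then $F(E(X))\cong E(X')$ for an admissible $X'\in\V_{k-1}$.

We may assume that $X=L_a\boxtimes J_{cq+b}$ lies in a single degree $d$, where $q=p^{k-1}$ and $0\le b<q$. Lemma \ref{lem:hopf} extends to direct sums in $\V_1$, and we apply it to the action of $u^q$. Its isomorphism is given by multiplication, so it commutes with $u$. Hence we can take for $X'$ the primitive part, with its action of $u$.

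The primitive part in degree $pd$ is an additive functor of the $K[u^q]$-module. It takes distinct indecomposables to distinct simple objects or to zero, so \eqref{eq:theta} applies to it. Thus $X'$ consists of
\begin{align*}
(L_a\otimes L_{c+1})\boxtimes J_b\ &\oplus\ (L_a\otimes L_c)\boxtimes J_{q-b}&&\text{in degree }d,\\
L_{a+c+1-p}\boxtimes J_b\ &\oplus\ L_{a+c-p}\boxtimes J_{q-b}&&\text{in degree }pd.
\end{align*}
Since $p$, $q$ and $a+b+c$ are odd, \eqref{eq:fusion} shows that $X'$ is admissible.

Iterating, we get $F^k(\wedge U)\cong E(X)$, where $X$ is a sum of objects $L_a$ with $a$ even, in odd degrees. By \eqref{eq:fusion}, every $L_b$ in the degree $i$ part of $E(X)$ has $b-1\equiv i\pmod 2$. This proves the inequality, which is strict for $i=0$.
\end{proof}

\section{Centralizers of semisimple elements}\label{sec:cent}

Let $G$ be simple and simply connected, and let $s\in T$ have finite order. The centralizer $H=Z_G(s)$ is connected. Let $\Psi$ be its root system, and $\tilde H$ the simply connected cover of its derived group. We identify the unipotent elements of $H$ and $\tilde H$.

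Write $\Gamma(\Psi)=\Z\Psi^\vee$ and $W_a(\Psi)=W(\Psi)\ltimes\Gamma(\Psi)$, and put $\Gamma=\Gamma(\Phi)$ and $W_a=W_a(\Phi)$. Give $\Gamma$ the invariant integral form for which short coroots have square length $2$. For $x\in\Gamma\otimes\Q$, let $\ch_M(x)$ be the value of the character of $M$ at $\exp(2\pi ix)$. Fix an embedding $\alpha\mapsto\hat\alpha$ of the roots of unity of $K$ into $\C^\times$. Choose $\xi\in\Gamma\otimes\Z_{(p)}$ with $\widehat{\mu(s)}=e^{2\pi i\mu(\xi)}$ for all weights $\mu$.

\begin{lemma}\label{lem:point}
Let $u\in H$ be unipotent and let $\sigma$ be a species. There is $x=x_\sigma(u)\in\frac12\Gamma(\Psi)[1/p]$, unique up to $W_a(\Psi)$, such that $\sigma(M|_u)=\ch_M(x)$ for all tilting $\tilde H$-modules $M$. If $\sigma$ is principal, then $x\in\Gamma(\Psi)[1/p]$. For each tilting $G$-module $M$,
\begin{equation}\label{eq:char}
\sigma(M|_u)=\ch_M(x),\qquad\sum_\alpha\hat\alpha\,\sigma(M_\alpha|_u)=\ch_M(\xi+x).
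\end{equation}
\end{lemma}

\begin{proof}
The map $M\mapsto\sigma(M|_u)$ is a homomorphism on the character ring of $\tilde H$. So it is evaluation at a point $t_\sigma$ of the complex torus, unique up to $W(\Psi)$. Since $S^2M$ and $\wedge^2M$ are tilting, $t_\sigma^2$ is conjugate to $t_{\sigma\psi}$. There are finitely many species, so $t_\sigma$ has finite order. If $\sigma$ is principal, all characters take the same values modulo $\mathfrak p$ at $t_\sigma$ as at $1$. Then $t_\sigma\equiv1\pmod{\mathfrak p}$, so its order is a power of $p$. In general this applies to $t_\sigma^2$, by Lemma \ref{lem:psi}. Finally, \eqref{eq:char} holds because each $M_\alpha$ is a tilting $\tilde H$-module.
\end{proof}

This proof does not use that $G$ is simple. In type $A$, the bound on the order of $t_\sigma$ reflects the periodicity of Adams operations proved by Bryant and Johnson \cite{BJ}. Part (ii) of the next lemma is related to the Chern--Simons invariants of \cite{BFM}.

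\begin{lemma}\label{lem:lattice}
Let $\eta\in\Gamma\otimes\Q$ and $\Phi_\eta=\{\beta\in\Phi:\beta(\eta)\in\Z\}$.
\begin{enumerate}[\normalfont(i)]
\item If $w\in W$ and $w\eta-\eta\in\Gamma$, then $w\in W(\Phi_\eta)$ and $w\eta-\eta\in\Gamma(\Phi_\eta)$.
\item An element $\gamma\in\Gamma\cap\Q\Phi_\eta^\vee$ lies in $\Gamma(\Phi_\eta)$ if and only if $(\eta,\gamma)\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because stabilizers in $W_a$ are generated by reflections. In (ii), necessity is clear. For sufficiency, move $\eta$ into the closed fundamental alcove. A base of $\Phi_\eta$ consists of the set $J$ of simple roots vanishing on $\eta$, together with $-\theta$ if the highest root $\theta$ has $\theta(\eta)=1$. Write $\gamma=c\theta^\vee+\gamma_0$ with $\gamma_0\in\Q J^\vee$, where $c=0$ unless $\theta(\eta)=1$. Then $c=(\eta,\gamma)\in\Z$, and so $\gamma_0\in\Gamma\cap\Q J^\vee=\Z J^\vee$.
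\end{proof}

\begin{lemma}\label{lem:descent}
Let $x=x_\sigma(u)$ and $x'=x_\sigma(u')$, and suppose that $\xi+x'\in W_a(\xi+x)$.
\begin{enumerate}[\normalfont(i)]
\item If $\sigma$ is principal, then $x'\in W_a(\Psi)x$. Thus $\sigma(M|_u)=\sigma(M|_{u'})$ for all tilting $\tilde H$-modules $M$.
\item If $\sigma$ is arbitrary and $x'\in W_ax$, then $\xi+x'\in W_a(\Phi_{2\xi})(\xi+x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w(\xi+x)=\xi+x'+\gamma$ with $w\in W$ and $\gamma\in\Gamma$. We use repeatedly that $\Z[1/p]\cap\Z_{(p)}=\Z$.

(i) Here $w\xi-\xi\in\Gamma$. As $\Psi=\Phi_\xi$, Lemma \ref{lem:lattice}(i) gives $w\in W(\Psi)$ and $\gamma\in\Gamma(\Psi)[1/p]$. Hence $(\xi,\gamma)\in\Z$, and $\gamma\in\Gamma(\Psi)$.

(ii) Here $2(w\xi-\xi)\in\Gamma$, so $w\in W(\Phi_{2\xi})$ and $\gamma\in\Q\Phi_{2\xi}^\vee$. Comparing lengths gives
\[
(2\xi,\gamma)=(\xi,2x-2x')+\bigl(|x|^2-|x'|^2\bigr)-(2x',\gamma)-|\gamma|^2.
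\]
Every term on the right lies in $\Z[1/p]$. For the second term this follows from $x'\in Wx+\Gamma$ and $2x\in\Gamma[1/p]$. So $(2\xi,\gamma)\in\Z$, and $\gamma\in\Gamma(\Phi_{2\xi})$.
\end{proof}

If $su$ and $su'$ act similarly on all tilting $G$-modules, then by \eqref{eq:char} the conditions $\xi+x'\in W_a(\xi+x)$ and $x'\in W_ax$ hold for every $\sigma$.

\begin{lemma}\label{lem:factor}
Let $G_0$ be $\SL(V)$, $\Sp(V)$ or $\Spin(V)$. Let $v,v'\in G_0$ be unipotent, with $\sigma_-(M|_v)=\sigma_-(M|_{v'})$ for all tilting $G_0$-modules $M$. If $G_0=\SL_2$, or if $v,v'$ act similarly on $V$, then $v,v'$ are conjugate in $G_0$.
\end{lemma}

\begin{proof}
For $\SL_2$, note that $\sigma_-(J_2)\ne2$. Otherwise the Jordan form on $V$ determines the class, except when $G_0=\Spin(V)$ and all blocks have even size \cite[Chapter 3]{LS}. In that case there are two classes, interchanged by the orthogonal group. We can write $V|_v=U\oplus U^*$ with $U,U^*$ totally singular. The half-spin modules restrict to $\wedge^{\rm even}U$ and $\wedge^{\rm odd}U$, and passing to the other class interchanges them. Theorem \ref{thm:parity} shows that $v'$ is not in the other class.
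\end{proof}

\begin{lemma}\label{lem:classical}
Let $G$ be of classical type. If $su$ and $su'$ act similarly on all tilting modules, then they are conjugate.
\end{lemma}

\begin{proof}
The group $\tilde H$ is a product of special linear, symplectic and spin groups, whose natural modules are eigenspaces of $s$ on the natural module of $G$. Apply Lemmas \ref{lem:descent}(i) and \ref{lem:factor}.
\end{proof}

\section{Simple groups of exceptional type}

We keep the notation of Section \ref{sec:cent}. The following facts hold for odd $p$.

\begin{enumerate}[(U1)]
\item Irreducible modules separate the unipotent classes of a simple exceptional group. For $E_8$ the module $L(\varpi_8)$ suffices. For $E_7$ the module $L(\varpi_1)$ suffices, together with $L(\varpi_6)$ if $p=3$ \cite[Theorem 4.1, Tables 4.1 and 4.2]{Kor}. These modules for $E_7$ and $E_8$ are tilting. For $E_7$ and $p=3$ we have $\wedge^2L(\varpi_7)=L(\varpi_6)\oplus K$.
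\item Distinct unipotent classes of $E_6$ remain distinct in $E_7$, since their Bala--Carter labels do \cite[Tables 22.1.2 and 22.1.3]{LS}.
\end{enumerate}

\begin{lemma}\label{lem:simple}
Let $G$ be exceptional. If $su$ and $su'$ act similarly on all irreducible modules, then they act similarly on all tilting modules.
\end{lemma}

\begin{proof}
Let $\A\subseteq\Z[X(T)]^W$ be the subring of virtual tilting modules on which the two elements have the same virtual Jordan form. It contains $\chi(\lambda)$ whenever $V(\lambda)$ is irreducible. It is stable under $\wedge^n$ for $n<p$. We show by induction on height that it contains all Weyl characters. For this it suffices to find, for each $i$, an element of $\A$ equal to $\chi_i$ plus terms of smaller height.

Consider first $\varpi_1$ in all types, $\varpi_4$ for $F_4$, $\varpi_2$ and $\varpi_6$ for $E_6$, $\varpi_7$ for $E_7$, and $\varpi_8$ for $E_8$. Here all composition factors of $T(\varpi_i)$ other than $L(\varpi_i)$ are trivial \cite{Lub}. So $u,u'$ act similarly on $T(\varpi_i)_\alpha$ for $\alpha\ne1$. By (U1) they act similarly on the whole module, and hence on $T(\varpi_i)_1$ too.

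If $i$ is adjacent to an end node $j$ of the Dynkin diagram, we use $\wedge^2\chi_j$ (with $j=1$ for $G_2$). This leaves $i=2,5$ for $E_7$ and $i=2,5,6$ for $E_8$.

Put $c(\lambda)=(\lambda,\lambda+2\rho)$, with roots of square length $2$. By the linkage principle, $c$ is constant modulo $p$ on each block. Table \ref{tab:char} lists five standard character identities. The last column gives $c(\lambda)-c(\mu)$, where $\chi(\lambda)$ is the first term on the right and $\chi(\mu)$ runs through the others.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Character identities for $E_7$ (a, b) and $E_8$ (c, d, e).}\label{tab:char}
\begin{tabular}{|c|l|l|}
\hline
(a)&$\chi_1\chi_7=\chi(\varpi_1+\varpi_7)+\chi_2+\chi_7$&$14,38$\\
(b)&$\chi_1\chi_2=\chi(\varpi_1+\varpi_2)+\chi_5+\chi(\varpi_1+\varpi_7)+\chi_2+\chi_7$&$10,26,40,64$\\
\hline
(c)&$\chi_1\chi_8=\chi(\varpi_1+\varpi_8)+\chi_2+\chi_7+\chi_1+\chi_8$&$16,40,64,100$\\
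(d)&$\wedge^2\chi_1=\chi_3+\chi(\varpi_1+\varpi_8)+\chi_7+\chi_8$&$36,76,136$\\
(e)&$S^2\chi_1=\chi(2\varpi_1)+\chi_6+\chi_2+\chi(2\varpi_8)+\chi_1+1$&$20,56,76,104,200$\\
\hline
\end{tabular}
\end{table}

Each left side is the character of a tilting module. In (b) this holds after adding a multiple of (a), which introduces no new terms. If $p$ divides none of the numbers in a row, then $V(\lambda)$ is a direct summand of that tilting module. It is then irreducible, so $\chi(\lambda)\in\A$.

For $E_7$ and $p=3$, rows (a) and (b) give $\chi_2$ and $\chi_5$. For $p\ge5$, we get $\chi_5$ from $\wedge^3\chi_7$. Moreover $V(\varpi_2)$ is irreducible, since its only other dominant weight is $\varpi_7$ and $c(\varpi_2)-c(\varpi_7)=24$.

For $E_8$, we have $\chi(\varpi_1+\varpi_8)\in\A$ by (c) if $p\ne5$, and by (d) if $p=5$. Then (c) gives $\chi_2$. We get $\chi_6$ from (e) if $p=3$, and from $\wedge^3\chi_8$ otherwise. Finally $\chi_5$ comes from $\wedge^4\chi_8=\chi_8\cdot\wedge^3\chi_8-\wedge^2(\wedge^2\chi_8)$, where $\wedge^3\chi_8\in\A$ by induction.
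\end{proof}

\begin{theorem}\label{thm:tilting}
Let $G$ be simple and simply connected, with $p$ odd and $s$ of finite order. Suppose that $su$ and $su'$ act similarly on all tilting modules. In types $G_2$ and $F_4$, suppose also that $u,u'$ are conjugate in $G$. Then $u,u'$ are conjugate in $H=Z_G(s)$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$, and then on the order of $s$. By Lemma \ref{lem:classical} we may assume that $G$ is exceptional.

The elements $u,u'$ are conjugate in $G$. For $E_7$ and $E_8$ this is (U1). For $E_6$, restrict tilting modules from $E_7$ and use (U2). This settles the case where $s$ is central.

\emph{Case 1: $s^2$ is central and $s$ is not.} Then $H$ is the centralizer of an inner automorphism of order $2$. Table \ref{tab:inv} lists the possibilities, together with eigenspaces of $s$ on a tilting module $M$. There $V$ is the natural module of the classical factor other than $A_1$, and $U$ is that of $A_1$. The eigenspaces are tilting, so they can be read off from characters.

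\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\caption{Centralizers of inner involutions.}\label{tab:inv}
\begin{tabular}{|c|c|c|l|}
\hline
$G$&$\tilde H$&$M$&Eigenspaces used\\
\hline
$G_2$&$A_1A_1$&&\\
$F_4$&$B_4$&$T(\varpi_4)$&$V\oplus(\text{trivial})$\\
&$C_3A_1$&$T(\varpi_4)$&$V\otimes U$\\
$E_6$&$D_5$&$T(\varpi_1)$&$V\oplus K$\\
&$A_5A_1$&$T(\varpi_1)$&$V\otimes U$\\
$E_7$&$D_6A_1$&$T(\varpi_7)$&$V\otimes U$\\
&$A_7$&$T(\varpi_1)\oplus K$&$V\otimes V^*$\\
&$E_6$&&\\
$E_8$&$D_8$&$T(\varpi_8)$&$\wedge^2V$\\
&$E_7A_1$&$T(\varpi_8)$&$L_{E_7}(\varpi_1)\oplus S^2U$ and $L_{E_7}(\varpi_7)\otimes U$\\
\hline
\end{tabular}
\end{table}

By Lemmas \ref{lem:descent}(i) and \ref{lem:factor}, the components of $u,u'$ in each factor $A_1$ are conjugate. For the other classical factors it suffices to show that $V|_u\cong V|_{u'}$. By Lemma \ref{lem:psi}, $U|_u$ is not a zero divisor in $R$, so it can be cancelled. With (U1) and (U2), this settles every row except $A_7$ and $D_8$.

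For $A_7$, apply Lemma \ref{lem:16} to $V\oplus V$, recalling that $K[u]$-modules are self-dual. For $D_8$, Lemmas \ref{lem:psi} and \ref{lem:descent}(i) give $\psi(V|_u)=\psi(V|_{u'})$. Since $V\otimes V=2\wedge^2V+\psi(V)$, Lemma \ref{lem:16} applies to $V$.

\emph{Case 2: $s^2$ is not central.} Let $G_1$ be the simply connected cover of the derived group of $Z_G(s^2)$. Its root system $\Phi_{2\xi}$ is a proper subsystem of $\Phi$, so it has no factor $G_2$ or $F_4$. Let $\xi_1$ be the orthogonal projection of $\xi$ to $\Q\Phi_{2\xi}^\vee$, multiplied by a power of $p$ large enough that $\xi_1\in\Gamma(\Phi_{2\xi})\otimes\Z_{(p)}$. Let $s_1\in G_1$ correspond to $\xi_1$.

As $p$ is odd, the roots in $\Phi_{2\xi}$ take integer values on $\xi-\xi_1$. So $s$ and $s_1$ induce the same automorphism of $G_1$, and $s_1^2$ is central. For the same reason, Lemma \ref{lem:descent}(ii) gives
\[
\xi_1+x_\sigma(u')\in W_a(\Phi_{2\xi})(\xi_1+x_\sigma(u))\quad\text{for all }\sigma.
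\]

An indecomposable tilting $G_1$-module has the form $M=M_\alpha\oplus M_{-\alpha}$ with respect to $s_1$. By \eqref{eq:char} for $G_1$, the element $M_\alpha-M_{-\alpha}$ of $R$ is the same for $u$ and $u'$. So is $M_\alpha+M_{-\alpha}$. Indeed, if $s$ has odd order, then $s_1$ is central and one summand is zero. If $s$ has even order, induction applied to $s^2u$ and $s^2u'$ shows that $u,u'$ are conjugate in $G_1$.

Thus $s_1u$ and $s_1u'$ act similarly on all tilting $G_1$-modules. By induction applied to the simple factors of $G_1$, the elements $u,u'$ are conjugate under $Z_{G_1}(s_1)$, which maps into $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite{St78} we may assume that $p>0$. We may also assume that $G$ is simple, and that $a,a'$ are as in Lemma \ref{lem:reduction}. In types $A$ and $C$, the Jordan form on the natural module determines the conjugacy class. In types $B$ and $D$ the fundamental Weyl modules are irreducible, so $a,a'$ act similarly on all tilting modules. In exceptional types the same holds by Lemma \ref{lem:simple}. Now apply Theorem \ref{thm:tilting}, using (U1) for $G_2$ and $F_4$.
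\end{proof}

\section{Other isogeny types}

\begin{proof}[Proof of Theorem \ref{thm:isogeny}]
Let $\tilde G$ be the simply connected cover of $G$, and let $Z$ be the kernel of $\tilde G\to G$ on $K$-points. By Lemma \ref{lem:reduction}, we may assume that $a,a'$ lift to $su,su'$ with $s$ of finite order. We use the notation of Section \ref{sec:cent} for $\tilde G$, and put $x=x_{\sigma_-}(u)$ and $x'=x_{\sigma_-}(u')$. Under our hypothesis on $p$, all fundamental Weyl modules are irreducible \cite{Jan91}.

Suppose that $\varpi_{i_1}+\dots+\varpi_{i_m}$ is trivial on $Z$. Let $q$ be a large power of $p$, congruent to $1$ modulo $|Z|$ and modulo the order of $s$. Then $L(\sum_jq^j\varpi_{i_j})$ is a $G$-module. By Steinberg's tensor product theorem, $su$ and $su'$ have the same Jordan forms on it as on $\bigotimes_jL(\varpi_{i_j})$. So every $Z$-invariant monomial in the $\chi_i$ takes the same value at $\xi+x$ and at $\xi+x'$. Invariants of a finite group separate its orbits, so there is $z\in Z$ with
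\[
\chi_i(\xi+x')=\widehat{\varpi_i(z)}\,\chi_i(\xi+x)\quad\text{for all }i.
\]
Comparing the parts of order prime to $p$ shows that $zs$ is conjugate to $s$. Replacing $su$ by a conjugate of $zsu$, we may assume that $z=1$. Then Lemma \ref{lem:descent}(i) applies to $\sigma_-$ in each simple factor of $\tilde G$.

Factors of $G$ of type $G_2$, $F_4$ or $E_8$ are direct factors, and Theorem \ref{thm:main} applies to them. Any other exceptional factor of $\tilde H$ is either a factor of $\tilde G$, or $E_6$ inside $E_7$. There (U1), for the adjoint group, and (U2) show that the components of $u,u'$ are conjugate.

Finally, let $V$ be the natural module of a classical factor of $\tilde H$. The Coxeter number of this factor is less than $p$. So either $\dim V<p$, or $V$ is orthogonal with $\dim V\le p+1$. In both cases all blocks have size at most $p$. The numbers $\sigma_-(J_n)$ with $n<p/2$ are linearly independent over $\Q$, while $\sigma_-(J_{p-n})=-\sigma_-(J_n)$ and $\sigma_-(J_p)=0$. Hence
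\[
V|_u-V|_{u'}=\sum_{n<p/2}c_n(J_n+J_{p-n}-J_p)
\]
for integers $c_n$, which are even if $V$ is orthogonal. Since $p|c_n|\le\dim V$, all $c_n$ vanish. Lemma \ref{lem:factor} completes the proof.
\end{proof}

\begin{remark}\label{rem:pgl}
For small $p$, tilting modules need not separate the classes of an adjoint group. Let $p=3$, let $\alpha\in K^\times$ have order $5$, and put
\[
a_1=J_1\oplus J_2\oplus(-J_3),\qquad a_2=J_1\oplus(-J_2)\oplus(-J_3).
\]
The images of $a_1\oplus\alpha a_2$ and $a_1\oplus(-\alpha a_2)$ in $\operatorname{PGL}_{12}$ are not conjugate. The species of a group of order $3$ are $\dim$, $\sigma_-$ and $\sigma_+$. For the first two, the complex matrix $\exp(2\pi i(\xi+x))$ attached to $a_1$ is conjugate to its negative. For the third, this is true of $a_2$. The same holds when the semisimple parts are raised to an odd power, and their even powers coincide. By \eqref{eq:char}, the two elements act similarly on every tilting $\operatorname{PGL}_{12}$-module. A proof of Conjecture \ref{conj} in the remaining odd characteristic cases would therefore have to use irreducible modules which are not tilting.
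\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} G. Almkvist and R. Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\Z/p\Z$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. 641, Springer, 1978, 1--111.

\bibitem{BP} D. J. Benson and R. A. Parker, \emph{The Green ring of a finite group}, J. Algebra 87 (1984), 290--331.

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BFM} A. Borel, R. Friedman and J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002).

\bibitem{BJ} R. M. Bryant and M. Johnson, \emph{Periodicity of Adams operations on the Green ring of a finite group}, J. Pure Appl. Algebra 215 (2011); arXiv:0912.2933.

\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. 197 (2023), 1235--1279.

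\bibitem{Don} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993), 39--60.

\bibitem{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459, revised version of 2024.

\bibitem{Gre} J. A. Green, \emph{The modular representation algebra of a finite group}, Illinois J. Math. 6 (1962), 607--619.

\bibitem{Jan91} J. C. Jantzen, \emph{First cohomology groups for classical Lie algebras}, Progr. Math. 95, Birkh\"auser, 1991, 289--315.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Kor} M. Korhonen, \emph{A counterexample to a conjugacy conjecture of Steinberg}, Transform. Groups 25 (2020); arXiv:1806.09298.

\bibitem{Law} R. Lawther, \emph{Jordan block sizes of unipotent elements in exceptional algebraic groups}, Comm. Algebra 23 (1995), 4125--4156.

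\bibitem{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem{Lub} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001), 135--169.

\bibitem{MP} O. Mathieu and G. Papadopoulo, \emph{A character formula for a family of simple modular representations of $\GL_n$}, Comment. Math. Helv. 74 (1999), 280--296.

\bibitem{Ost} V. Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. 26 (2020); arXiv:1503.01492.

\bibitem{St65} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem{StICM} R. Steinberg, \emph{Classes of elements of semisimple algebraic groups}, Proc. Internat. Congr. Math. (Moscow, 1966), Mir, 1968, 277--284.

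\bibitem{St78} R. Steinberg, \emph{Conjugacy in semisimple algebraic groups}, J. Algebra 55 (1978), 348--350.

\bibitem{TV} D. Treumann and A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016), 177--228.

\end{thebibliography}

\end{document}
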